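\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27truemm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\pd}{pd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

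\title[Generators for Fitting ideals of Iwasawa modules]
{Explicit generators for the Fitting ideals of $p$-ramified Iwasawa modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and $K/k$ an abelian extension of totally real
fields. Greither, Kataoka and Kurihara expressed the Fitting ideal of the
$p$-ramified Iwasawa module of $K$ as a $p$-adic $L$-function times a shifted
Fitting ideal, which they could evaluate only in special cases. We give
explicit generators for every $K/k$, as determinants built from inertia groups
and Frobenius elements. We evaluate these determinants in terms of graphs when
the tame inertia groups are compatible with a cyclic decomposition of the Galois
group. This covers all cyclic extensions and all real cyclotomic fields,
and it proves both conjectures of Greither, Kataoka and Kurihara on
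admissible monomials.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The main conjecture of Iwasawa theory describes characteristic ideals by
$p$-adic $L$-functions. Fitting ideals carry finer information, but for the
classical Iwasawa modules they are seldom principal. To know such an ideal one
therefore needs, besides the $p$-adic $L$-function, a list of the elements by
which it has to be multiplied. The purpose of this paper is to provide this
list for the $p$-ramified Iwasawa module of a totally real field.

Let $p$ be an odd prime, $K/k$ a finite abelian extension of totally real
number fields, and $K_\infty$, $k_\infty$ the cyclotomic $\Z_p$-extensions.
Put $\GG=\Gal(K_\infty/k)$, $H=\Gal(K_\infty/k_\infty)$ and $\RR=\Z_p[[\GG]]$,
and let $I$ be the augmentation ideal of $\RR$. Let $\Sigma$ be a finite set of
finite places of $k$ containing the set $S_p$ of $p$-adic places. We write
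$X_\Sigma$ for the Galois group of the maximal abelian pro-$p$-extension of
$K_\infty$ unramified outside $\Sigma$, and $S'$ for the set of places outside
$\Sigma$ that ramify in $K/k$. The case of most interest is $\Sigma=S_p$.

For $S'=\emptyset$, the ideal $\Fitt_\RR(X_\Sigma)$ was determined by Greither,
Kurihara and Tokio \cite{GK15}, \cite{GK17}, \cite{GKT}. For $S'\ne\emptyset$ and
$\Sigma=S_p$, the main theorem of Greither, Kataoka and Kurihara
\cite[Theorem 0.1]{GKK} reads
\begin{equation}\label{eq:GKK}
\Fitt_\RR(X_{\Sigma})=\Fitt^{[1]}_\RR(Z^0_{S'})\,\theta .
\end{equation}
Here $\theta$ is a modified $p$-adic $L$-function, $Z^0_{S'}$ is a module made
from the decomposition groups, and $\Fitt^{[1]}_\RR$ is Kataoka's shifted Fitting
ideal \cite{Kat}. These results were first obtained under the hypothesis
$\mu=0$. That hypothesis is no longer needed, since Johnston and Nickel
\cite{JN} proved the abelian equivariant main conjecture unconditionally,
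using \cite{DK}. See also Kurihara \cite{Kur} for a proof that includes $p=2$
and for unconditional results on Fitting ideals.

Our concern is the first factor in \eqref{eq:GKK}. Its components at the
non-trivial characters of the prime-to-$p$ part of $\GG$ are known, so that
we may suppose that $K/k$ is a $p$-extension (see Remark \ref{rem:red}). In
that case \cite{GKK} offers a general procedure, based on bar resolutions, and
finds generators for cyclic $H$ under conditions on the ramified places,
extending \cite{Kur11}. For non-cyclic $H$ it lists generators only when
the places in $S'$ are inert in $K_\infty/K$ and $\Gal(K/k)$ is the direct
product of their cyclic decomposition groups. Even there the answer is a
conjecture \cite[Conjectures 4.12, 4.13]{GKK}, proved for at most three factors
and reported to be checked for four.

Our first result requires no hypothesis on the group or on the ramification. Let
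$s$ be the $p$-rank of $H$. For $v\in S'$ let $\TT_v\subset H$ be the inertia
group, $N_v$ its norm element, and $\sigma_v\in\GG$ a lift of the Frobenius
automorphism.

\begin{thm}\label{thm:A}
For every finite abelian $p$-extension $K/k$ of totally real fields and every
finite set $\Sigma\supset S_p$, we have
\[
\Fitt_\RR(X_\Sigma)=\theta\sum_{J\subset S'}\fb_J
\prod_{v\in S'\setminus J}\Bigl(1,\frac{N_v}{\sigma_v-1}\Bigr).
\]
Here $\fb_J$ is generated by the explicit determinants of size $s(s+1)/2$
given in Definition \ref{def:b}.
\end{thm}

Our second result evaluates these determinants. Write
$H=\langle\gamma_1\rangle\times\dots\times\langle\gamma_s\rangle$, and let
$\nu_i$ be the norm element of $\langle\gamma_i\rangle$.

\begin{thm}\label{thm:B}
In Theorem \ref{thm:A}, suppose that each $\TT_v$ with $v\in S'$ is contained in one of
the factors $\langle\gamma_i\rangle$. Then, for all $J\subset S'$,
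\[
\fb_J=\sum_{(C,O)}\nu_1^{f_1}\cdots\nu_s^{f_s}\,\Delta(J,C)\,I^{g},
\]
where $(C,O)$ runs over the admissible diagrams for $J$.
\end{thm}

A diagram is a partially oriented graph on the vertices $0,\dots,s$. The
exponents $f_i$ and $g$ are read off from it, and $\Delta(J,C)$ is a minor of size
$\#J$ in the coordinates of the Frobenius elements; see Subsection
\ref{ss:diag}. Nothing is assumed about the Frobenius elements, and a factor may
contain any number of inertia groups. For instance, the theorem applies to the
maximal $p$-subextension of $k(\mu_m)/k$ for every $m$ prime to $p$ and to the
discriminant of $k$. For the real cyclotomic fields over $k=\Q$ we obtain a list
of generators in which no determinant is left (Corollary \ref{cor:cyclo}). This
list contains differences of products of Frobenius coordinates, which do not
occur in the earlier formulas and cannot be dispensed with (Example \ref{eg:three}).

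The two theorems have the following further consequences.
\begin{itemize}
\item Conjectures 4.12 and 4.13 of \cite{GKK} are true (Theorem \ref{thm:conj}).
\item There are short lists of generators for all $K/k$ with $s\le2$
(Corollary \ref{cor:cyclic} and Example \ref{eg:two}).
\item The element $\theta$ lies in $\Fitt_\RR(X_\Sigma)$ if and only if
$s\in\{1,2\}$ and the groups $\TT_v[p]$, $v\in S'$, generate $H[p]$
(Corollary \ref{cor:member}).
\end{itemize}
When $s\ge3$ and the hypothesis of Theorem \ref{thm:B} fails, our generators
remain in the determinantal form of Theorem \ref{thm:A}; we do not have a
graph-theoretic evaluation in that case.

Section \ref{sec:ing} contains the definitions. In Section \ref{sec:I} we prove
Theorem \ref{thm:A}. The idea of using the cone of a map between resolutions is
taken from \cite[\S4.2]{GKK}. What we add is a closed formula for this map
between small resolutions over $\RR$, valid for decomposition groups in arbitrary
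position. Theorem \ref{thm:B} is proved in Section \ref{sec:II}. Graphs were first
applied to such minors in \cite{GKT}; our argument does not use the results of
that paper, and recovers its formula as the case $J=\emptyset$. The consequences
are derived in Section \ref{sec:app}.

\section{Ingredients for the main results}\label{sec:ing}

We write $\QQ$ for the total ring of fractions of $\RR$, and $\Min_e$ for the
ideal of $e$-minors of a matrix. We put $\binom x2=x(x-1)/2$ for every integer
$x$, so that $\binom{-1}2=1$.

\subsection{The arithmetic input}

In this subsection $K/k$ need not be a $p$-extension, and we allow $S'$ to be
enlarged by finitely many unramified places outside $\Sigma$. Put
$S=\Sigma\cup S'$ and let $\kappa$ be the cyclotomic character. The element
$\theta\in\QQ^\times$ is characterized by
\[
(\kappa^n\psi)(\theta)=L_S(1-n,\psi)
\prod_{v\in S',\ \psi(\TT_v)=1}
\frac{1-\psi(\sigma_v)\mathbf Nv^{\,n}}{1-\psi(\sigma_v)\mathbf Nv^{\,n-1}}
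\]
for all characters $\psi$ of $\GG$ of finite order and all positive multiples
$n$ of $p-1$. Here $\mathbf Nv$ is the order of the residue field. For
$\Sigma=S_p$ this is the element $\theta_S^{\rm mod}$ of \cite{GKK}, and for
$S'=\emptyset$ it is the pseudo-measure $\theta_S$ of Deligne and Ribet
\cite{DR}. Adding an unramified place $v$ to $S'$ multiplies $\theta$ by
$1-\sigma_v$.

Let $\GG_v$ be the decomposition group of $v$, and put
\[
Z_v=\Z_p[\GG/\GG_v],\qquad
Z^0_{S'}=\Ker\Bigl(\bigoplus_{v\in S'}Z_v\to\Z_p\Bigr).
\]
If $0\to M'\to P\to M\to0$ is an exact sequence of finitely generated torsion
$\RR$-modules with $\pd_\RR P\le1$, one sets
$\Fitt_\RR^{[1]}(M)=\Fitt_\RR(P)^{-1}\Fitt_\RR(M')$. This depends only on $M$, by
\cite[Theorem 2.6, Proposition 2.7]{Kat}.

\begin{thm}[\cite{GKK}, \cite{JN}]\label{thm:input}
If $S'\ne\emptyset$, then \eqref{eq:GKK} holds.
\end{thm}

\begin{proof}
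As \cite{GKK} states this for $\Sigma=S_p$ only, we recall the argument. Let
$\mathbb T$ be the $\RR$-adic representation of \cite[\S2.1]{GKK}, and let
$\mathcal C$ be the cone of
\[
\bigoplus_{v\in S'}\mathrm R\Gamma(k_v,\mathbb T)\to
\mathrm R\Gamma(k_S/k,\mathbb T^\vee(1))^\vee[-2].
\]
These complexes are perfect, with cohomology in degrees $1$ and $2$. The
cohomology is $(\mathcal J_v,Z_v)$ for the local complex and $(X_S,\Z_p)$ for the
global one \cite[Proposition 2.7, Corollary 2.8]{GKK}. The modules $\mathcal J_v$ are
$\Z_p$-free, their direct sum over $S\setminus S_p$ injects into $X_S$, and the
image of $\mathcal J_v$ is generated by the inertia groups above $v$. Hence
$\mathcal C$ is acyclic outside degree $1$, and we have an exact sequence
\[
0\to X_\Sigma\to H^1(\mathcal C)\to Z^0_{S'}\to0 .
\]
The module $X_{S_p}$ has no non-zero finite submodule. The same is then true of
$X_\Sigma$, which is an extension of $X_{S_p}$ by
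$\bigoplus_{v\in\Sigma\setminus S_p}\mathcal J_v$, and of $H^1(\mathcal C)$. So
$\pd_\RR H^1(\mathcal C)\le1$, and its Fitting ideal is the determinant of
$\mathcal C$ \cite[Lemma 3.8]{GKK}. The global complex has determinant
$(\theta_S)$; this is the equivariant main conjecture \cite[Theorem 1.1]{JN}. The
local determinants are computed in \cite[Proposition 3.13]{GKK}, and their product
is $(\theta_S/\theta)$. Thus $\Fitt_\RR(H^1(\mathcal C))=(\theta)$.
\end{proof}

\begin{rem}\label{rem:red}
Let $\chi$ be a character of the prime-to-$p$ part of $\GG$. If $\chi\ne1$, then
Theorem \ref{thm:input} and \cite[Proposition 1.9]{GKK} show that the
$\chi$-component of $\Fitt_\RR(X_\Sigma)$ is that of
$\theta\prod_{v\in S'}(1,N_v/(\sigma_v-1))$. The component at $\chi=1$ is the
Fitting ideal attached to the maximal $p$-subextension of $K/k$. Therefore
Theorem \ref{thm:A} gives generators for all abelian $K/k$.
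\end{rem}

From now on $K/k$ is a $p$-extension.

\subsection{Definition of $\fb_J$}

Choose a decomposition
$\GG=\overline{\langle\gamma_0\rangle}\times\langle\gamma_1\rangle\times\dots
\times\langle\gamma_s\rangle$, where the first factor is isomorphic to $\Z_p$
and $\gamma_i$ has finite order $n_i$ for $i\geq1$. Put $\tau_j=\gamma_j-1$ and $T=\tau_0$.
Then $\RR=\Z_p[H][[T]]$, $I=(\tau_0,\dots,\tau_s)$ and $\tau_i\nu_i=0$.

Let $E$ be the free $\RR$-module on $e_0,\dots,e_s$, and let $\partial$ be the
Koszul differential on $\bw E$ with $\partial e_j=\tau_j$. Put
\[
F_2=\bigoplus_{i=1}^s\RR y_i\ \oplus\ \bw^2E,\qquad
w_i(u)=(\partial u)\,y_i+\nu_i\,e_i\wedge u\quad(u\in E\otimes\QQ).
\]
The following elements of $F_2$ will be called the \emph{standard vectors}:
\begin{equation}\label{eq:std}
\begin{aligned}
w_i(e_j)&=\tau_jy_i+\nu_i\,e_i\wedge e_j &&(1\le i\le s,\ 0\le j\le s),\\
\partial(e_i\wedge e_j\wedge e_l)&=\tau_i\,e_j\wedge e_l-\tau_j\,e_i\wedge e_l
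+\tau_l\,e_i\wedge e_j&&(0\le i<j<l\le s).
\end{aligned}
\end{equation}

We attach one further vector to each $v\in S'$. The group $\TT_v$ is cyclic,
because $v\nmid p$. Let $m_v$ be its order and $\delta_v$ a generator, and write
\[
\sigma_v=\prod_{j=0}^s\gamma_j^{\ell_{vj}},\qquad
\delta_v=\prod_{j=1}^s\gamma_j^{b_{vj}},
\]
where $\ell_{v0}\in\Z_p$ and the other exponents are non-negative integers. We
have $\ell_{v0}\ne0$, so $\sigma_v-1\in\QQ^\times$. Put
$[b]_j=1+\gamma_j+\dots+\gamma_j^{b-1}$ for $j\geq1$ and
$[b]_0=(\gamma_0^b-1)/T$. With $P_{vj}=\prod_{1\le i\le j}\gamma_i^{b_{vi}}$, we set
\[
\alpha_{vj}=[\ell_{vj}]_j\prod_{0\le i<j}\gamma_i^{\ell_{vi}},\qquad
\beta_{vj}=[b_{vj}]_j\,P_{v,j-1},\qquad
\eta_{vj}=\sum_{\substack{x,y\ge0\\ x+y\le m_v-2}}P_{v,j-1}^{\,x}P_{vj}^{\,y}.
\]
The vectors $\alpha_v=\sum_{j\geq0}\alpha_{vj}e_j$ and
$\beta_v=\sum_{j\ge1}\beta_{vj}e_j$ consist of Fox derivatives \cite{Fox}; they satisfy
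$\partial\alpha_v=\sigma_v-1$ and $\partial\beta_v=\delta_v-1$. Noting that $n_j$
divides $m_vb_{vj}$, we define
\begin{equation}\label{eq:z}
Y_v=\sum_{j=1}^s\frac{m_vb_{vj}}{n_j}\,y_j
-\sum_{1\le i<j\le s}\eta_{vj}\beta_{vi}\beta_{vj}\,e_i\wedge e_j,
\qquad
z_v=Y_v-\frac{N_v}{\sigma_v-1}\,\alpha_v\wedge\beta_v .
\end{equation}

Let $\bar F_2$ be the quotient of $F_2$ by the elements $e_0\wedge e_i$, and
denote the projection by a bar. It is free of rank $s(s+1)/2$ on the $y_i$ and
the $e_i\wedge e_j$ with $1\le i<j\le s$.

\begin{defn}\label{def:b}
For $J\subset S'$, let $\fb_J\subset\QQ$ be the $\RR$-module generated by the
elements
\[
T^{1-s}\det(\bar x_1,\dots,\bar x_{s(s+1)/2}),
\]
where the rows $x_1,x_2,\dots$ consist of all $z_v$ with $v\in J$, completed in
any way by standard vectors. In particular $\fb_J=0$ if $\#J>s(s+1)/2$.
\end{defn}

\subsection{Admissible diagrams}\label{ss:diag}

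Suppose that $\TT_v\subset\langle\gamma_i\rangle$ for some $i=i(v)$. We then
always take $\delta_v=\gamma_i^{n_i/m_v}$, with $b_{vi}=n_i/m_v$ and the other $b_{vj}$
zero. This gives $Y_v=y_i$ and $N_v\beta_v=\nu_ie_i$, whence
\begin{equation}\label{eq:split}
z_v=w_{i(v)}(u_v),\qquad\text{where }u_v=\frac{\alpha_v}{\sigma_v-1},\quad
\partial u_v=1 .
\end{equation}

Consider the complete graph on $\{0,\dots,s\}$, with a loop added at each vertex
$i\geq1$. The word ``edge'' will never refer to a loop. We label the basis vector
$e_i\wedge e_j$ ($i<j$) by the edge $\{i,j\}$, and $y_i$ by the loop at $i$. For a set $C$
of $\#J$ edges and loops, let $\Delta(J,C)$ be the minor with columns $C$ of the
matrix whose rows are
\[
y_{i(v)}+e_{i(v)}\wedge u_v\qquad(v\in J).
\]
It is well defined up to sign. An \emph{arrow set} $O$ is a set of edges, each
given one orientation, such that no arrow starts at $0$. We write $h_i$ for the
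number of arrows that start at $i$.

\begin{defn}\label{def:adm}
A \emph{diagram} for $J$ is a pair $(C,O)$, where $C$ is a set of $\#J$ edges and
loops, and $O$ is an arrow set that uses no edge of $C$. Let $\mathrm{lp}(C)$ be
the number of loops in $C$, and put
\[
r_i=\#\{v\in J\mid i(v)=i\},\qquad f_i=r_i+h_i-1,\qquad
g=\binom s2+1-\mathrm{lp}(C)-\sum_{i=1}^sf_i ,
\]
and $A=\{0\}\cup\{j\geq1\mid f_j=0\}$. The diagram is \emph{admissible} if $g\ge0$ and
the following hold for all $1\le i\le s$.
\begin{itemize}
\item[(a)] $f_i\ge0$.
\item[(b)] If $h_i>0$, then the loop at $i$ is not in $C$.
\item[(c)] If $h_i=0$ and the loop at $i$ is not in $C$, then $f_i>0$ and $C$
contains all edges from $i$ to $A$.
\end{itemize}
\end{defn}

We abbreviate $\nu_1^{f_1}\cdots\nu_s^{f_s}$ to $\nu^f$ and $\sum_i f_i$ to $|f|$.

\section{Proof of the main results (I)}\label{sec:I}

\subsection{A morphism of resolutions}

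Let $F$ be the tensor product of the complex $[\RR\xrightarrow{T}\RR]$ with the
periodic complexes
$[\cdots\xrightarrow{\tau_i}\RR\xrightarrow{\nu_i}\RR\xrightarrow{\tau_i}\RR]$,
$1\le i\le s$. It is a free resolution of $\Z_p$ (compare \cite{Tate},
\cite{GK15}). We have $F_0=\RR$ and $F_1=E$, and $F_2$ is the module defined above. The
differential $d$ agrees with $\partial$ on $\bw E$ and satisfies
$dy_i=\nu_ie_i$. It maps the natural basis of $F_3$ to the standard vectors.

Similarly, let $F^{(v)}$ be the tensor product of
$[\RR\xrightarrow{\sigma_v-1}\RR]$ with the periodic complex given by $\delta_v-1$
and $N_v$. Since $\sigma_v-1$ is a non-zero-divisor on $\Z_p[[\GG/\TT_v]]$, this is
a free resolution of $Z_v$. It has bases $e'_v,e''_v$ in degree $1$ and
$e'_v\wedge e''_v$, $y'_v$ in degree $2$, with
\begin{gather*}
de'_v=\sigma_v-1,\qquad de''_v=\delta_v-1,\\
d(e'_v\wedge e''_v)=(\sigma_v-1)e''_v-(\delta_v-1)e'_v,\qquad dy'_v=N_ve''_v .
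\end{gather*}

\begin{lem}\label{lem:map}
The augmentation $Z_v\to\Z_p$ lifts to a morphism $\iota_v:F^{(v)}\to F$ which
is the identity in degree $0$ and satisfies
\[
e'_v\mapsto\alpha_v,\qquad e''_v\mapsto\beta_v,\qquad
e'_v\wedge e''_v\mapsto\alpha_v\wedge\beta_v,\qquad y'_v\mapsto Y_v .
\]
\end{lem}

\begin{proof}
A morphism given in degrees $\le2$ extends to all degrees, because $F$ is a
resolution and $F^{(v)}$ is free. The only compatibility that is not obvious is
$dY_v=N_v\beta_v$. We drop the index $v$. Put
$\phi(x,y)=\sum_{i=0}^{m-1}x^iy^{m-1-i}$. Since $\eta_j$ is the complete
symmetric polynomial of degree $m-2$ in $1,P_{j-1},P_j$, we have
\[
\phi(1,P_j)-\phi(1,P_{j-1})=(P_j-P_{j-1})\eta_j,\qquad
\phi(1,P_j)-\phi(P_{j-1},P_j)=(1-P_{j-1})\eta_j .
\]
Put $\beta^{(j)}=\sum_{i\le j}\beta_ie_i$. Then
$\partial\beta^{(j-1)}=P_{j-1}-1$ and $\partial(\beta_je_j)=P_j-P_{j-1}$, so that
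\[
\phi(1,P_j)\beta^{(j)}-\phi(1,P_{j-1})\beta^{(j-1)}
=\phi(P_{j-1},P_j)\beta_je_j-\eta_j\,\partial(\beta^{(j-1)}\wedge\beta_je_j).
\]
Moreover $P_{j-1}^m=1$, and hence
$\phi(P_{j-1},P_j)\beta_j=P_{j-1}^m[mb_j]_j=(mb_j/n_j)\nu_j$. Now sum over
$j=1,\dots,s$. The left hand sides add up to $\phi(1,\delta)\beta=N\beta$, and the
right hand sides to $dY$.
\end{proof}

In particular $dz_v=0$, because $N_v(\delta_v-1)=0$.

\subsection{Proof of Theorem \ref{thm:A}}

If $S'$ is empty, we add to it one unramified place $v$, with all $b_{vj}=0$. Then
$z_v=0$ and $N_v=1$. So the sum in the theorem is multiplied by $(\sigma_v-1)^{-1}$,
while $\theta$ is multiplied by $1-\sigma_v$. We may therefore assume
$S'\ne\emptyset$, and by Theorem \ref{thm:input} we have to identify the sum with
$\Fitt^{[1]}_\RR(Z^0_{S'})$.

Let $D$ be the cone of $\iota=\sum_v\iota_v$, that is,
\[
D_n=F_n\oplus\bigoplus_{v\in S'}F^{(v)}_{n-1},\qquad d(x,c)=(dx+\iota c,\,-dc).
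\]
Its only homology is $H_1(D)=Z^0_{S'}$. Let $U_2\subset D_2$ be the span of the
$e_0\wedge e_i$ and the $e'_v$. The map $d:U_2\to D_1/\RR e_0$ is given by a
triangular square matrix with determinant $\pm T^s\prod_v(\sigma_v-1)$, so it is
injective. Hence $U_2$, $U_1=\RR e_0\oplus dU_2$ and $U_0=T\RR$ form an acyclic
subcomplex $U$ of $D$.

The modules $D_1/U_1$ and $D_0/U_0$ are torsion of projective dimension $\le1$,
with Fitting ideals generated by $T^s\prod_v(\sigma_v-1)$ and by $T$. The kernel
$P$ of the surjection $D_1/U_1\to D_0/U_0$ thus has $\pd_\RR P\le1$ and Fitting ideal
generated by $T^{s-1}\prod_v(\sigma_v-1)$. As $D/U$ has the same homology as $D$,
there is an exact sequence
\[
0\to M\to P\to Z^0_{S'}\to0,\qquad M=\Cok(D_3\to D_2/U_2).
\]
We conclude that
\begin{equation}\label{eq:shift}
\Fitt_\RR^{[1]}(Z^0_{S'})=T^{1-s}\prod_{v\in S'}(\sigma_v-1)^{-1}\cdot\Fitt_\RR(M).
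\end{equation}

We have $D_2/U_2=\bar F_2\oplus\bigoplus_v\RR e''_v$. The relations of $M$ are the
images of the standard vectors and, for each $v$, the two rows
\[
\overline{\alpha_v\wedge\beta_v}-(\sigma_v-1)e''_v,\qquad \bar Y_v-N_ve''_v .
\]
No other row involves $e''_v$, so a non-zero maximal minor contains at least one of these
two. If it contains exactly one, expansion along the column $e''_v$ removes that
row and contributes the factor $\pm(\sigma_v-1)$ or $\pm N_v$. If it contains both,
we subtract $N_v/(\sigma_v-1)$ times the first from the second. The second row
becomes $\bar z_v$, and expansion removes the first with the factor $\pm(\sigma_v-1)$.
Sorting the minors by the set $J$ of places for which both rows occur, we find
\[
T^{1-s}\Fitt_\RR(M)=\sum_{J\subset S'}\fb_J\prod_{v\in J}(\sigma_v-1)
\prod_{v\in S'\setminus J}(\sigma_v-1,N_v).
\]
Together with \eqref{eq:shift}, this proves Theorem \ref{thm:A}.\qed

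\section{Proof of the main results (II)}\label{sec:II}

\subsection{Two lemmas on Koszul complexes}

In this subsection $R$ is a commutative ring, $V$ is free on
$e_1,\dots,e_n$ with $n\geq1$, and $\partial$ is the Koszul differential with
$\partial e_i=t_i\in R$. Put $\mathfrak t=(t_1,\dots,t_n)$. The first lemma may well
be known; we give a proof that works in every characteristic.

\begin{lem}\label{lem:minors}
The ideal of $e$-minors of $\partial:\bw^3V\to\bw^2V$ is $\mathfrak t^e$ for
$0\le e\le\binom{n-1}2$, and is zero for larger $e$.
\end{lem}

\begin{proof}
We may take $R=\Z[t_1,\dots,t_n]$. Over the fraction field the Koszul complex is
exact, so our map has rank $\binom{n-1}2$. It remains to realize every monomial of
degree $e\le\binom{n-1}2$ as a minor, up to sign.

If a graph contains $\{i,j\}$ and $\{i,l\}$ but not $\{j,l\}$, we say that
$\{j,l\}$ can be \emph{added via $i$}, at cost $t_i$. We claim that for every monomial
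$\mu$ of degree $\binom{n-1}2$, the complete graph on $\{1,\dots,n\}$ can be
obtained from some spanning tree by such steps, the product of the costs being
$\mu$. The claim suffices. Indeed, take the triangles used as rows and the added
edges as columns, in the order of the steps. This submatrix is triangular, and its
diagonal entries are the costs up to sign. So its principal minors give all
divisors of $\mu$.

We prove the claim by induction, the cases $n\le2$ being trivial. Renumber so that
the exponent $d$ of $t_n$ in $\mu$ is the smallest one; then $d\le n-2$. Write
\[
\mu=t_n^d\,\mu'\,t_{x_1}\cdots t_{x_c},\qquad\deg\mu'=\binom{n-2}2,\quad c=n-2-d.
\]
Let $\Theta'$ be a tree on $\{1,\dots,n-1\}$ that works for $\mu'$. Choose a subtree
$\Theta''$ with $d$ edges, containing $x_1$ if $c>0$. Our initial tree arises from
$\Theta'$ by deleting the edges of $\Theta''$ and joining $n$ to the $d+1$ vertices
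of $\Theta''$. First restore the deleted edges via $n$. Next complete the graph on
$\{1,\dots,n-1\}$ at cost $\mu'$. Now $c$ edges at $n$ are missing. For
$j=1,\dots,c$ add one of them via $x_j$, choosing $\{n,x_{j+1}\}$ whenever $j<c$ and
that edge is still missing. This rule ensures that $x_j$ is joined to $n$ when it
is needed.
\end{proof}

\begin{lem}\label{lem:wedge}
Suppose that $2\in R^\times$, and put $Z=\partial(\bw^2V)$. In the algebra $\bw V$
we have
\[
\bw^cV\wedge Z^{\wedge q}=\mathfrak t^q\,\bw^{c+q}V\quad(c\ge1,\ q\ge0),\qquad
Z^{\wedge q}=\mathfrak t^{q-1}\,\partial(\bw^{q+1}V)\quad(q\ge1).
\]
\end{lem}

\begin{proof}
The identity
\[
e_j\wedge\partial(e_i\wedge e_l)+e_l\wedge\partial(e_j\wedge e_i)
+e_i\wedge\partial(e_j\wedge e_l)=2t_i\,e_j\wedge e_l
\]
shows that $V\wedge Z=\mathfrak t\,\bw^2V$. The first formula follows by induction
on $q$. Since $\partial Z=0$, we have
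$Z^{\wedge q}=\partial(\bw^2V\wedge Z^{\wedge(q-1)})$, which gives the second.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

In view of \eqref{eq:split}, the theorem is a special case of the following
algebraic statement.

\begin{prop}\label{prop:main}
Let $J$ be a finite set. For each $v\in J$ take $i(v)\in\{1,\dots,s\}$ and
$u_v\in E\otimes\QQ$ with $\partial u_v=1$. Put $z_v=w_{i(v)}(u_v)$, and define
$\fb_J$ and $\Delta(J,C)$ from these data as in Section \ref{sec:ing}. Then
$\fb_J=\sum\nu^f\Delta(J,C)I^g$, the sum being over the admissible diagrams.
\end{prop}

\begin{proof}
Fix $h=(h_1,\dots,h_s)$. Let $\fb_{J,h}$ be generated by those generators of
$\fb_J$ which have, for each $i$, exactly $h_i$ standard rows of the form
$w_i(e_j)$. We shall show that $\fb_{J,h}$ is the part of the sum coming from
diagrams with this $h$.

\smallskip\noindent\emph{Step 1. The norm elements.}
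Call the $r_i+h_i=f_i+1$ rows of the form $w_i(u)$ the rows of type $i$. Only they
meet the column $y_i$, so we may assume $f_i\ge0$. Each term of the determinant
takes one entry from the column $y_i$ and $f_i$ further entries from the rows of
type $i$. Hence the determinant is $\nu^f$ times the one in which each $w_i(u)$
is replaced by $(\partial u)y_i+e_i\wedge u$. We make this replacement.

Put $B=\{i\mid f_i>0\}$, $A=\{0,\dots,s\}\setminus B$ and $a=\#A$. The element
$\nu^f$ kills $\tau_i$ for $i\in B$. So for the rest of the proof we compute in
$\QQ/(\tau_i\mid i\in B)$. There $T$ is still a unit, and the image of $I$ is
generated by the $\tau_j$ with $j\in A$.

\smallskip\noindent\emph{Step 2. The vertices in $A$.}
For $i\in A\setminus\{0\}$ there is a single row of type $i$. Expanding along the
column $y_i$ removes it. The resulting factor is $\partial u_v=1$ if $r_i=1$, and an
arbitrary $\tau_j$ if $r_i=0$. Let $A_1$ be the set of $i\in A\setminus\{0\}$ with
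$r_i=1$. Altogether these factors generate $I^{a-1-\#A_1}$.

Among the remaining rows, only the $\partial(e_i\wedge e_j\wedge e_l)$ with
$i,j,l\in A$ meet the edges inside $A\setminus\{0\}$, and these rows meet no other
column. So they form a direct block. If $a\ge2$, the rows available for this block
are the $Te_j\wedge e_l$ and the rows of the map in Lemma \ref{lem:minors} with
$n=a-1$. By that lemma the determinants of the block generate
\[
\sum_{e=0}^{\binom{a-2}2}T^{\binom{a-1}2-e}\,(\tau_j\mid j\in A\setminus\{0\})^e
=T^{a-2}I^{\binom{a-2}2}.
\]
If $a=1$, the block is empty and $I=(T)$, so the right hand side is again correct.

The rows that are left are, up to sign and before applying the projection to $\bar F_2$:
\begin{itemize}
\item[(1)] $y_i+e_i\wedge u_v$, for all $v\in J$ with $i=i(v)\in B$;
\item[(2)] for each $i\in B$, exactly $h_i$ rows $\tau_jy_i+e_i\wedge e_j$;
\item[(3)] rows $e_i\wedge\partial(e_j\wedge e_l)$ with $i\in B$ and $j,l\in A$;
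\item[(4)] rows $\tau_j\,e_i\wedge e_{i'}$ with $i,i'\in B$ and $j\in A$.
\end{itemize}
In each of these rows, and for each $i\in B$, we have
\begin{equation}\label{eq:loop}
(\text{coefficient of }y_i)=\sum_{j\in A}\tau_j\cdot(\text{coefficient of }e_i\wedge e_j).
\end{equation}
We may therefore replace the column $y_i$ by the column $e_i\wedge e_0$, and
extract a factor $T$. The total exponent of $T$ is now $(1-s)+(a-2)+\#B=0$. Thus
\begin{equation}\label{eq:c}
\fb_{J,h}=\nu^f\,I^{\binom{a-2}2+a-1-\#A_1}\,\fc,
\end{equation}
where $\fc$ is generated by the determinants with rows as in (1)--(4) whose columns
are all the edges meeting $B$.

\smallskip\noindent\emph{Step 3. The ideal $\fc$.}
A row of kind (2) or (4) is now supported on a single edge. In a non-zero
determinant no edge carries two such rows. We record a row of kind (2) as an arrow
$i\to j$. Let $O_B$ be the set of these arrows with both ends in $B$, and put
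\begin{equation}\label{eq:ci}
c_i=h_i-\#\{\text{arrows of $O_B$ starting at $i$}\}\qquad(i\in B).
\end{equation}
We expand along the rows in $O_B$ and the rows of kind (4). Each of the latter
contributes a factor $I$.

Fix $i\in B$, and identify the span of the edges from $i$ to $A$ with
$V=\bigoplus_{j\in A}\RR e_j$. This span contains $c_i$ rows of kind (2) and, say, $q_i$
rows of kind (3). As these rows vary, their exterior products generate
$\bw^{c_i}V\wedge Z^{\wedge q_i}$. For $W\subset A$ put $e_W=\bigwedge_{j\in W}e_j$. Since
$p$ is odd, Lemma \ref{lem:wedge} applies and leaves two cases.
\begin{itemize}
\item If $c_i\ge1$ or $q_i=0$, the module is the sum of the $I^{q_i}e_W$ with
$\#W=c_i+q_i$. Expansion along $e_W$ leaves the columns $\{i,j\}$, $j\in A\setminus W$.
\item If $c_i=0<q_i$, it is the sum of the $I^{q_i-1}\partial e_W$ with $\#W=q_i+1$. For
$x\in\bw^{a-q_i}V$ we have $x\wedge e_W=0$, and so
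$x\wedge\partial e_W=\pm\partial x\wedge e_W$. Hence expansion along $\partial e_W$
leaves the columns $\{i,j\}$, $j\in A\setminus W$, and one more column, given by the
linear form $\partial$ on $V$. By \eqref{eq:loop} this is the column of the loop at $i$.
\end{itemize}
The choices for different $i$ are independent. After all expansions we are left
with a minor of the rows (1). It equals $\pm\Delta(J,C)$, where $C$ consists of the
surviving columns and the loops at the vertices of $A_1$.

To summarize, call $(C,O_B)$ a \emph{configuration} if the following hold. The set
$C$ has $\#J$ elements and contains no edge inside $A$, and its loops in $A$ are exactly
those at $A_1$. The arrow set $O_B$ lies inside $B$ and avoids $C$. Finally, with
$c_i$ given by \eqref{eq:ci} and $W_i=\{j\in A\mid\{i,j\}\notin C\}$, each $i\in B$
satisfies one of
\begin{itemize}
\item[(i)] $1\le c_i\le\#W_i$, and the loop at $i$ is not in $C$;
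\item[(ii)] $c_i=0$, $W_i=\emptyset$, and the loop at $i$ is not in $C$;
\item[(iii)] $c_i=0$, $\#W_i\ge2$, and the loop at $i$ is in $C$.
\end{itemize}
Every configuration occurs: the rows (4) are placed on the edges inside $B$ that
lie in neither $C$ nor $O_B$, and $q_i$ is determined by $W_i$. So $\fc$ is the sum,
over all configurations, of $\Delta(J,C)$ times a power of $I$. The exponent is the
number of rows of kinds (3) and (4), minus the number $\mathrm{lp}(C)-\#A_1$ of loops
in $B$. There are $\binom{s+1}2-\binom a2$ rows in all, of which $|f|+s+1-a$ are of
kinds (1) and (2). Hence the total exponent of $I$ in \eqref{eq:c} is
\[
\binom{a-2}2+a-1+\binom{s+1}2-\binom a2-(|f|+s+1-a)-\mathrm{lp}(C)=g .
\]
In particular $g\ge0$ for every configuration, and we have shown that
\begin{equation}\label{eq:conf}
\fb_{J,h}=\sum_{\text{configurations}}\nu^f\Delta(J,C)\,I^g .
\end{equation}

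\smallskip\noindent\emph{Step 4. Configurations and diagrams.}
Suppose that $C$ contains the loops at $A_1$ and the loop at some $i\in B$. For
$j\in W_i$, let $C_j$ arise from $C$ by replacing the latter loop by $\{i,j\}$. This
raises $g$ by one. By \eqref{eq:loop} we have
$\Delta(J,C)=\sum_{j\in W_i}\pm\tau_j\Delta(J,C_j)$, and therefore
\begin{equation}\label{eq:swap}
\nu^f\Delta(J,C)I^g\subset\sum_{j\in W_i}\nu^f\Delta(J,C_j)I^{g+1}.
\end{equation}

Start with a configuration. Use \eqref{eq:swap} to remove the loop at every
$i\in B$ that satisfies (iii) and has $h_i>0$. For each resulting set $C$, enlarge $O_B$ by
$c_i$ arrows from $i$ to $W_i$ for each $i\in B$, and by the arrow $i\to0$ for each
$i\in A\setminus(A_1\cup\{0\})$. This gives an admissible diagram with the given $h$.
So the terms of \eqref{eq:conf} lie in the sum over admissible diagrams.

Conversely, let $(C,O)$ be admissible, with the given $h$ and with
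$\nu^f\Delta(J,C)\ne0$. By (b) and (c), the loops of $C$ in $A$ are those at $A_1$.
After expansion along these columns only the rows (1) remain, so $C$ contains no
edge inside $A$. Let $O_B$ consist of the arrows of $O$ inside $B$. Then $c_i$ counts the
arrows from $i$ to $A$, whence $0\le c_i\le\#W_i$. By (b) and (c), a vertex $i\in B$ can
violate (i)--(iii) in only two ways. The first is $h_i>0$, $c_i=0$, $W_i\ne\emptyset$.
In this case we delete from $O_B$ one arrow starting at $i$, after which (i) holds.
The second is that the loop at $i$ lies in $C$ and $\#W_i\le1$. In this case
\eqref{eq:swap} shows that $W_i=\{j\}$ for some $j$, and allows us to replace $C$ by
$C_j$, after which (ii) holds. Thus $\nu^f\Delta(J,C)I^g$ is contained in
\eqref{eq:conf}.
\end{proof}

\section{Description of the Fitting ideal in special cases}\label{sec:app}

\subsection{The conjectures of Greither, Kataoka and Kurihara}

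Following \cite{GKT} and \cite[Definition 4.9]{GKK}, a monomial $\nu^f$ is called
admissible if
\[
\sum_{i\in U}f_i\le\sum_{j=1}^{\#U}(s-j)\qquad\text{for all }U\subset\{1,\dots,s\}.
\]
The right hand side is the number of edges inside $\{1,\dots,s\}$ that meet $U$. By
Hall's marriage theorem, the condition says that $f$ is the vector of out-degrees of
an arrow set inside $\{1,\dots,s\}$.

\begin{rem}\label{rem:GKT}
Let $J=\emptyset$, so that $f_i=h_i-1$. The vertex $0$ supplies $\#U$ further edges
meeting $U$. Hall's theorem thus shows that the $\nu^f$ in Proposition \ref{prop:main} are
exactly the admissible monomials. Hence
\[
\fb_\emptyset=I\prod_{1\le i<j\le s}(I,\nu_i,\nu_j).
\]
For $S'=\emptyset$ this is the description of $\Fitt_\RR(X_\Sigma)$ given in
\cite{GKT}, written as a product.
\end{rem}

Put $t=\binom s2$. Let $\mathbf A$ be the matrix over $\Z_p[H]$ with $t$ columns whose rows
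are the $\nu_ie_i\wedge e_j$ and the $\partial(e_i\wedge e_j\wedge e_l)$, with distinct
indices in $\{1,\dots,s\}$. Up to the signs of rows and columns, it is the matrix $A$ of
\cite[\S4.4]{GKK}, where $s$ is called $r$. Let $M(e,n)$ be the set of monomials
of degree $e$ in $\tau_1,\dots,\tau_s,\nu_1,\dots,\nu_s$ that are divisible by no
$\tau_i\nu_i$, and whose $\nu$-part is admissible and involves at least $n$ distinct $\nu_i$.

\begin{thm}[Conjectures 4.12 and 4.13 of \cite{GKK}]\label{thm:conj}
For all $e\ge0$, the ideal $\Min_e(\mathbf A)$ is generated by $M(e,s-1-t+e)$. If
$S'=\{v_1,\dots,v_s\}$ is non-empty and
$\GG_{v_i}=\overline{\langle\gamma_0\rangle}\times\langle\gamma_i\rangle$ for all $i$,
then $\Fitt^{[1]}_\RR(Z^0_{S'})$ is generated by the sets
$T^{t+1-s-e}M(e,s-1-t+e)$, $0\le e\le t$.
\end{thm}

\begin{proof}
For $e>t$ we have $\Min_e(\mathbf A)=0$. The set $M(e,s-1-t+e)$ is then empty, since a
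member would involve all $\nu_i$, hence no $\tau_i$, and so have degree $\le t$.

Apply Proposition \ref{prop:main} with $J=\{1,\dots,s\}$, $i(v)=v$ and $u_v=e_0/T$. Then
$\bar z_i=y_i$, and Definition \ref{def:b} gives
\begin{equation}\label{eq:gen}
T^{s-1}\fb_J=\sum_{e=0}^tT^{t-e}\Min_e(\mathbf A)\RR .
\end{equation}
In an admissible diagram we have $f=h$; put $B=\{i\mid h_i>0\}$. If
$\Delta(J,C)\ne0$, then $C$ must consist of the loops outside $B$ and the edges
$\{0,i\}$ with $i\in B$, and $\Delta(J,C)=\pm T^{-\#B}$. So $O$ is an arrow set inside
$\{1,\dots,s\}$, subject only to $g=t+1-s+\#B-|h|\ge0$. It follows that
$T^{s-1}\fb_J$ is generated by the elements $\nu^h\tau^dT^{t-e}$, where $\nu^h$ is
admissible, $\tau^d$ is a monomial in $\tau_1,\dots,\tau_s$ with $|d|\le g$, and
$e=|h|+|d|$. The condition $|d|\le g$ is equivalent to $\#B\ge s-1-t+e$. Hence
\eqref{eq:gen} is also generated by the sets $T^{t-e}M(e,s-1-t+e)$.

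The ideals $\Min_e(\mathbf A)$ of $\Z_p[H]$ decrease with $e$. So do the ideals generated
by $M(e,s-1-t+e)$, since removing a variable from a member of $M(e+1,n+1)$ gives a
member of $M(e,n)$. Comparing the coefficients of $T^{t-e}$ in our two descriptions of
\eqref{eq:gen} therefore proves the first assertion. The second follows from it,
because in that situation
$\Fitt^{[1]}_\RR(Z^0_{S'})=\sum_eT^{t+1-s-e}\Min_e(\mathbf A)\RR$ by \cite[\S4.4]{GKK}.
\end{proof}

\subsection{Real cyclotomic fields}

Suppose that $H$ is the direct product of the $\TT_v$, $v\in S'$. This holds if $k=\Q$,
$\Sigma=S_p$ and $K$ is the maximal $p$-subextension of any real cyclotomic field. We
identify $S'$ with $\{1,\dots,s\}$ and let $\gamma_i$ generate $\TT_i$.

Consider triples $(O,J,\varphi)$ of the following kind. First, $O$ is an arrow set, and we
put $B_O=\{i\mid h_i>0\}$. Secondly, $J$ is a subset of $B_O$. Thirdly,
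$\varphi:J\to\{0,\dots,s\}$ is a map without fixed points such that the edges
$\{i,\varphi(i)\}$ are distinct from each other and from the edges of $O$. Put
\[
\lambda(\varphi)=\prod_{\substack{i\in J\\ \text{on no cycle of }\varphi}}\alpha_{i,\varphi(i)}
\prod_{\text{cycles $c$ of }\varphi}
\Bigl(\prod_{i\in c}\alpha_{i,\varphi(i)}-\prod_{i\in c}\alpha_{\varphi(i),i}\Bigr).
\]

\begin{cor}\label{cor:cyclo}
If $H=\prod_{v\in S'}\TT_v$, then
\[
\Fitt_\RR(X_\Sigma)=\theta\sum_{(O,J,\varphi)}\lambda(\varphi)\,
I^{\binom{s-1}2+2\#B_O-\#J-\#O}\prod_{i\in B_O}\frac{\nu_i^{h_i}}{\sigma_i-1}.
\]
\end{cor}

\begin{proof}
Let $(C,O)$ be admissible for $J_0\subset S'$, and put $J=J_0\cap B_O$. Since $r_i\le1$,
conditions (a)--(c) say that $J_0$ contains every $i\geq1$ outside $B_O$, and that the
loops of $C$ are exactly at these $i$. So $\Delta(J_0,C)$ is, up to sign, a minor of the rows
$e_i\wedge u_i$, $i\in J$. It vanishes unless the edges of $C$ are of the form
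$\{i,\varphi(i)\}$, $i\in J$. In that case a vertex of $J\setminus\varphi(J)$ lies on
only one edge of $C$, and we expand along its row. Repeating this, we are left with
one block for each cycle of $\varphi$. The determinant of such a block has two terms,
one for each direction around the cycle, and they have opposite signs. Hence
\[
\Delta(J_0,C)=\pm\lambda(\varphi)\prod_{i\in J}(\sigma_i-1)^{-1}.
\]
We have $f_i=h_i$ on $J$ and $f_i=h_i-1$ on $B_O\setminus J=S'\setminus J_0$, so $g$ is
the exponent in the statement. The condition $g\ge0$ is automatic. Indeed, with
$a=s+1-\#B_O$ we have $\#J+\#O\le\binom{s+1}2-\binom a2$, whence $g\ge\binom{a-2}2$.

In Theorem \ref{thm:A}, each $i\in B_O\setminus J$ contributes a further factor $1$ or
$\nu_i/(\sigma_i-1)$. If we always choose the latter, we get the terms in the
statement. Suppose that $1$ is chosen for some $i$, and delete one arrow starting at $i$.
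If $h_i=1$, then $i$ leaves $B_O$ and $g$ drops by one, which enlarges the term. If
$h_i\ge2$, we now choose $\nu_i/(\sigma_i-1)$ at $i$. The term is then multiplied by
$(\sigma_i-1)^{-1}I$, which contains $1$. So all other choices are redundant.
\end{proof}

\begin{eg}\label{eg:three}
Let $k=\Q$ and $\Sigma=S_p$, and let $K$ be the compositum of the cyclic fields of degree $p$
with three distinct prime conductors congruent to $1$ modulo $p^2$. Then $p$ divides each
$\ell_{i0}$. We send $H$ to $1$ and then put $T=0$. After the first step $\theta$ is a unit
times $T^{-1}\prod_i(\sigma_i-1)$, because $T$ times the $p$-adic Riemann zeta function is
a unit. After the second, $\nu_i$ becomes $p$ and $\alpha_{ij}$ becomes $\ell_{ij}$.

The terms of Corollary \ref{cor:cyclo} with $\#B_O\le1$ vanish. A term with $\#B_O=2$ survives
only if $\#J+\#O=5$, and is then divisible by some $p^3\ell_{i0}$. A term with $\#B_O=3$
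survives only if $\#J+\#O=6$, and gives $p^{\#O}\lambda(\varphi)$. This is divisible by $p^4$
unless $\varphi$ is a cycle of length three. We conclude that the coinvariant
module $(X_{S_p})_\GG$ has order exactly $p^3$ if and only if
\[
\ell_{12}\ell_{23}\ell_{31}\not\equiv\ell_{21}\ell_{32}\ell_{13}\pmod p .
\]
Thus the differences in $\lambda(\varphi)$ can neither be omitted nor be replaced by their
two terms. Expressions of this shape in linking numbers also appear in Labute's work on mild
groups \cite{Lab}.
\end{eg}

\subsection{Groups of $p$-rank at most two}

The next result was proved in \cite[Theorem 5.4]{GKK} under the hypothesis that all
places in $S'$ have inertial degree one in $K/k$.

\begin{cor}\label{cor:cyclic}
If $H$ is cyclic, then
\[
\Fitt_\RR(X_\Sigma)=\theta\,I\prod_{v\in S'}\frac{N_v}{\sigma_v-1}
+\sum_{S''\subsetneq S'}\theta\,\RR\prod_{v\in S''}\frac{N_v}{\sigma_v-1}.
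\]
\end{cor}

\begin{proof}
We have $\fb_\emptyset=I$. If $S'\neq\emptyset$, then $s=1$, $\bar F_2=\RR y_1$ and
$\bar z_v=y_1$. So $\fb_J=\RR$ for $\#J=1$, and $\fb_J=0$ for $\#J>1$. Now apply Theorem
\ref{thm:A}.
\end{proof}

\begin{eg}\label{eg:two}
Let $s=2$, with the inertia groups in arbitrary position. Write the vector \eqref{eq:z} as
$z_v=c_1y_1+c_2y_2+\sum_{i<j}x_{ij}\,e_i\wedge e_j$. From $dz_v=0$ we get
\[
Tx_{01}=\tau_2x_{12}-\nu_1c_1,\qquad Tx_{02}=-\tau_1x_{12}-\nu_2c_2 .
\]
In the basis $y_1,y_2,e_1\wedge e_2$ of $\bar F_2$ the standard vectors are
\[
(T,0,0),\ (\tau_1,0,0),\ (\tau_2,0,\nu_1),\ (0,T,0),\ (0,\tau_2,0),\ (0,\tau_1,-\nu_2),\ (0,0,T).
\]
Expanding the $3\times3$ determinants and using the two relations, we obtain
\[
\fb_\emptyset=I\,(I,\nu_1,\nu_2),\qquad
\fb_{\{v\}}=(I,\nu_1,\nu_2)(c_1,c_2)+I\,(x_{01},x_{02},x_{12}).
\]
In the same way, $\fb_{\{v,v'\}}$ is generated by those $2$-minors of the $2\times5$ matrix
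with rows $z_v,z_{v'}$ that use at least one of the columns $y_1,y_2$. Finally
$\fb_{\{v,v',v''\}}$ is generated by $T^{-1}\det(\bar z_v,\bar z_{v'},\bar z_{v''})$, and
all other $\fb_J$ vanish.
\end{eg}

\subsection{When does $\theta$ lie in the Fitting ideal?}

Questions of this type arise from strong forms of Brumer's conjecture; see \cite{Kur11}
and \cite{GK17}. Recall that $S'$ consists of ramified places and that $s$ is the
$p$-rank of $H$.

\begin{cor}\label{cor:member}
For any abelian $p$-extension $K/k$, we have $\theta\in\Fitt_\RR(X_\Sigma)$ if and only if
$s\in\{1,2\}$ and $H[p]$ is generated by the $\TT_v[p]$ with $v\in S'$.
\end{cor}

\begin{proof}
Let $d\le s$ be the dimension of the subspace of $H[p]$ generated by the $\TT_v[p]$.
Consider the homomorphism $\RR\to\F_p[[T]]$ that sends $H$ to $1$. The images of $T$ and of
the $\sigma_v-1$ are non-zero, so it can be applied to the sum in Theorem \ref{thm:A}, with
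values in $\F_p((T))$. It kills $\nu_i$, $\tau_i$ ($i\ge1$) and $N_v$. It sends $\eta_{vj}$ to
$\binom{m_v}2$, which is zero because $p$ is odd. So the standard vectors become zero or $T$
times the basis vectors of $\bar F_2$, and $\bar z_v$ becomes $\sum_j(m_vb_{vj}/n_j)y_j$. The
coefficients here are the coordinates of $\delta_v^{m_v/p}$ in the basis
$\gamma_j^{n_j/p}$ of $H[p]$. It follows that $\theta^{-1}\Fitt_\RR(X_\Sigma)$ has image
\[
T^{\binom s2+1-d}\,\F_p[[T]].
\]
If this contains $1$, then $\binom s2+1\le d\le s$, which forces $d=s\in\{1,2\}$.

Conversely, let $d=s\in\{1,2\}$, and choose $J$ of cardinality $s$ such that the $\TT_v[p]$,
$v\in J$, generate $H[p]$. Take the rows $\bar z_v$, $v\in J$, together with
$Te_1\wedge e_2$ if $s=2$. Their determinant is $\pm T^{s-1}\det(m_vb_{vj}/n_j)_{v,j}$, and the
last factor lies in $\Z_p^\times$. Hence $1\in\fb_J$.
\end{proof}

\end{document}
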